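\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2_+}
\newcommand{\E}{\mathcal{E}_{an}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bD}{\bar D}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\TS}{\mathbf{\Sigma}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}

\title[Monopoles on $\C\times\Sigma$]{Monopoles on $\C\times\Sigma$:\\ Short Proofs of Rigidity and Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

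\begin{document}

\begin{abstract}
Wang's monopole Floer homology for 3-manifolds with toroidal boundary rests on two
theorems about the perturbed Seiberg-Witten equations on the product of a planar domain
with a closed surface. Over the plane, every solution of finite energy is constant.
Over a half plane, uniformly small local energy decays exponentially. We give short,
direct proofs of both. They use neither the Morse-Bott property of the superpotential
nor a Bochner formula for the energy density. The first proof also removes the
hypothesis that the perturbing holomorphic 1-form has simple zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background in Floer Homology}
Attach a cylindrical end to a 3-manifold with boundary $\Sigma$ and take the product
with a time axis. The resulting 4-manifold has an end $\HH\times\Sigma$, where
$\HH=\R_t\times[0,\infty)_s$. To extend the monopole Floer homology of
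Kronheimer-Mrowka \cite{KM} to this setting, one must keep energy from escaping
in the $s$-direction. Wang \cite{WI} proved two theorems for this purpose, and used
them in \cite{WII} to compactify the moduli spaces. He obtained them by developing a
theory of gauged Landau-Ginzburg models and then adapting it to an
infinite-dimensional example. The aim of this paper is to derive both theorems from the
equations themselves, by a few integrations by parts.

\subsection{Statement of Results}
Let $(\Sigma,g_\Sigma)$ be a closed connected oriented Riemannian surface of genus
$g\geq1$, with canonical bundle $K$. Fix a harmonic 1-form
$\lambda\in\Omega^1(\Sigma,i\R)$, $\lambda\neq0$, and any
$\nu\in\Omega^2(\Sigma,i\R)$. As in \cite{WI}, we call
$\TS=(\Sigma,g_\Sigma,\lambda,\nu)$ an \emph{$H$-surface} if the holomorphic form
$\lambda^{1,0}$ has only simple zeros.

Let $L\to\Sigma$ be a Hermitian line bundle of degree $d$, with $0\le d\le 2g-2$. For
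a region $\Omega\subset\C$ with coordinate $z=t+is$, give $\Omega\times\Sigma$ the
product metric and the $spin^c$ structure with $S^+=L\oplus(L\otimes K^{-1})$, so that
$c_1(S^+)[\Sigma]=2(d-g+1)$. A \emph{solution over $\Omega$} is a smooth pair
$\gamma=(A,\Phi)$ on $\Omega\times\Sigma$ satisfying
\begin{equation}\label{SW}
\half\rho(F_{A^t}^+)-(\Phi\Phi^*)_0-\rho(\omega^+)=0,\qquad D_A^+\Phi=0,
\qquad\text{where }\omega=\nu+ds\wedge\lambda .
\end{equation}
Its analytic energy $\E(\gamma;\Omega)$ is recalled in Subsection \ref{energy}. A
solution is \emph{constant} if it is pulled back from $\Sigma$. The number of these is
known \cite{Wit94,WI}, and we include a proof in Appendix \ref{app}.

\begin{lemma}\label{count}
An $H$-surface has exactly $\binom{2g-2}{d}$ constant solutions $\fa_j$ up to gauge.
\end{lemma}

The next two statements are the main theorems of \cite{WI}; see Subsection 1.2 and
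Theorems 8.1 and 9.1 there. In the first we assume less about $\lambda$.

\begin{theorem}\label{A}
For any non-zero harmonic $\lambda$, every solution $\gamma$ over $\C$ with
$\E(\gamma;\C)<\infty$ is gauge equivalent to a constant solution. In particular, if
$\TS$ is an $H$-surface, then $\gamma$ is gauge equivalent to $\fa_j$ for some
$1\le j\le\binom{2g-2}{d}$.
\end{theorem}

For $n\in\Z$ and $R\geq1$, put $\Omega_{n,R}=[n-1,n+1]\times[R-1,R+1]\subset\HH$.

\begin{theorem}\label{B}
Every $H$-surface $\TS$ admits constants $\epsilon,\zeta>0$ with the following
property. If $\gamma$ is a solution over $\HH$ and
$\E(\gamma;\Omega_{n,R})<\epsilon$ for all $n\in\Z$ and $R\geq1$, then
\[
\E(\gamma;\Omega_{n,R})<e^{-\zeta R}\qquad\text{for all }n\in\Z,\ R\geq1 .
\]
\end{theorem}

\subsection{The Method and Earlier Work}
In the language of \cite{WI}, a solution is a map $P$ from $\Omega$ to the
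configuration space of $\Sigma$, which carries a holomorphic function $W$. Up to
normalization,
\begin{equation}\label{idea}
\bar\partial(W\circ P)=|\nabla W|^2 .
\end{equation}
This identity is a form of Witten's vanishing argument \cite{Wit93,Wit94}. In the
present setting it is due to Wang \cite{W18}, \cite[Lemma 5.2]{WI}; see also
\cite{TX} for the gauged Witten equation. To conclude that $\nabla W=0$, Wang
proves that $P$ converges at infinity to a critical orbit and applies a Morse-Bott
inequality there.

Our starting point is that the \emph{whole} derivative of $W\circ P$ is bounded by
$|\nabla W||\nabla P|$, and is therefore integrable when the energy is finite. If a
function on the plane has integrable gradient, then its partial derivatives have
integral zero. So \eqref{idea} forces $\nabla W=0$, and nothing about the critical set
or the behavior of $P$ at infinity is needed. One can view this as a first-order
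version of Derrick's scaling argument \cite{Der,Man}. What remains is a scalar
equation, obtained by the usual reduction for vortices \cite{Tau} as in \cite{WI}. We
differentiate it instead of comparing with a constant solution.

For Theorem \ref{B}, we observe that translating a solution along $\C$ produces an
element of the kernel of its deformation operator $\D$. We bound $\D$ from below
directly at the given solution. The bound has two ingredients. One is the
linearization of Witten's argument; compare the deformation theory on K\"ahler
surfaces in \cite{FM}. The other is an explicit splitting of spinors, available when
$\Phi$ has no zeros. A qualitative form of this splitting is used at critical points in
\cite[Subsection 7.4]{WI}. Decay then follows by the hole-filling device of Widman
\cite{Wid}. The table compares the two treatments.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
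\begin{tabular}{|p{2.2cm}|p{6.3cm}|p{4.5cm}|}
\hline
Step & In \cite{WI} & Here\\ \hline
$\nabla W=0$ & compactness, critical orbits, convergence at infinity, Morse-Bott
inequality & $d(W\circ P)$ is integrable\\ \hline
Constancy & comparison with the limit $\fa_j$ & a mean value inequality\\ \hline
Spectral gap & Fredholm theory at critical points, then a perturbation argument &
two integrations by parts\\ \hline
Decay & Bochner formula following \cite{JT}, maximum principle on $\HH$ &
a cut-off function\\ \hline
\end{tabular}
\end{center}

Both proofs of Theorem \ref{B} need the standard interior estimates for monopoles.
Our proof of Theorem \ref{A} does not. We take only definitions from \cite{WI}, and we
do not treat the general finite-dimensional models that are also studied there.

\subsection{Organization}
Section \ref{S2} writes \eqref{SW} in components. Sections \ref{S3} and \ref{S4} prove
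Theorems \ref{A} and \ref{B} respectively, and can be read in either order. Lemma
\ref{count} serves only to enumerate the constant solutions, so its proof is left to
Appendix \ref{app}.

\section{The Seiberg-Witten Equations in Components}\label{S2}

\subsection{Conventions}
A $spin^c$ connection $A$ amounts to a unitary connection $\nabla$ on $L$. Let $F$ be
its curvature. We extend $\nabla$ to every $L^{\pm1}\otimes K^m$ by the Levi-Civita
connection, and identify the conjugate of a Hermitian line bundle with its dual. For a
local oriented orthonormal frame $(e',e'')$ of $T\Sigma$, put
\[
Z_1=\partial_t-i\partial_s,\quad Z_2=e'-ie'',\quad
D_j=\nabla_{Z_j},\quad \bD_j=\nabla_{\bar Z_j},\quad
F_{j\bar k}=F(Z_j,\bar Z_k),\ \text{etc.}
\]
The frame trivializes $K$. An index $2$ is understood to twist by $K$, and an index
$\bar 2$ by $K^{-1}$, which makes all these expressions independent of the frame.

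We have $\overline{D_jf}=\bD_j\bar f$, and $-\bD_j$ is the formal adjoint of $D_j$. For
$j=2$ the latter holds on each fiber $\{z\}\times\Sigma$. The Laplacian on functions is
$\Delta=d^*d=-\sum_j\bD_jD_j$. The letter $\xi$ always denotes a constant vector
field on $\C$, possibly complex. Since the metric is a product,
\begin{equation}\label{comm}
\nabla_\xi\bD_j-\bD_j\nabla_\xi=\pm F_{\xi\bar j}
\qquad\text{on sections of }L^{\pm1}\otimes K^m .
\end{equation}
The open disc of radius $r$ about $z$ is written $B(z,r)$.

\subsection{The Equations}
Write $\Phi=(x,-\bar y)$ with $x\in\Gamma(L)$ and $y\in\Gamma(K\otimes L^{-1})$. Let
$\kappa$ be the Gaussian curvature of $\Sigma$, and set
\[
\ell=-i\lambda(Z_2),\qquad \tau=\nu_{2\bar2}-\kappa,\qquad
p=\bD_2x,\qquad q=\bD_2y,\qquad u=xy-\ell .
\]
Here $\ell$ is a constant multiple of $\lambda^{1,0}$, so it is a non-zero holomorphic
section of $K$, and $\tau$ is a real function. Neither depends on $z$. The equations
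\eqref{SW} are equivalent to
\begin{align}
&\bD_1x=-\bar q,\qquad \bD_1y=\bar p,\qquad F_{\bar1\bar2}=\bar u,\label{E1}\\
&F_{1\bar1}+F_{2\bar2}=\tau-|x|^2+|y|^2.\label{E2}
\end{align}
Indeed, with the Clifford multiplication of \cite[Subsection 7.1]{WI},
\[
\rho(dt)^{-1}D_A^+=\nabla_{t}
+\begin{pmatrix}i&0\\0&-i\end{pmatrix}\nabla_{s}
+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\nabla_{e'}
+\begin{pmatrix}0&i\\i&0\end{pmatrix}\nabla_{e''}
=\begin{pmatrix}\bD_1&-D_2\\ \bD_2&D_1\end{pmatrix},
\]
which gives the first two equations of \eqref{E1}. Next put
$\beta=\half F_{A^t}-\omega=F-\frac i2\kappa\,dvol_\Sigma-\omega$. The endomorphisms
$\rho(\beta^+)$ and $(\Phi\Phi^*)_0$ are traceless and Hermitian, and their first
columns are
\[
\big(-\half(\beta_{1\bar1}+\beta_{2\bar2}),\,-\beta_{\bar1\bar2}\big)
\qquad\text{and}\qquad
\big(\half(|x|^2-|y|^2),\,-\overline{xy}\big).
\]
As $\omega_{\bar1\bar2}=-\bar\ell$, equating them gives the other two equations.

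\subsection{The Analytic Energy}\label{energy}
The derivative of $\gamma$ along $\xi$ is the quadruple
\[
v_\xi=(\nabla_\xi x,\ \nabla_\xi y,\ F_{\xi\bar1},\ F_{\xi\bar2}),
\]
which is complex linear in $\xi$. We write $v_t,v_s,v_1,v_{\bar1}$ when
$\xi=\partial_t,\partial_s,Z_1,\bar Z_1$, and put
\[
\fe=|v_t|^2+|v_s|^2=\half\big(|v_1|^2+|v_{\bar1}|^2\big).
\]
For a solution, \eqref{E1} says that $v_{\bar1}=(-\bar q,\bar p,0,\bar u)$, so
$|p|^2+|q|^2+|u|^2\le2\fe$.

The energy is defined in \cite[Section 8]{WI} as
$\E(\gamma;\Omega)=\int_\Omega|\nabla_{\bar A}P|^2+|\nabla H|^2+|F_{\bar A}|^2
+|\vec\delta-\mu|^2$. In our notation its four terms are the fiber integrals of
\[
\sum_{\xi=\partial_t,\partial_s}\big(|\nabla_\xi\Phi|^2+|F_{\xi\bar2}|^2\big),\quad
|p|^2+|q|^2+|u|^2,\quad \tfrac14|F_{1\bar1}|^2,\quad
\tfrac14\big|F_{2\bar2}+|x|^2-|y|^2-\tau\big|^2 .
\]
For a solution, the last two agree by \eqref{E2}. Hence
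\begin{equation}\label{comparable}
\int_{\Omega\times\Sigma}\fe\ \le\ \E(\gamma;\Omega)
=\int_{\Omega\times\Sigma}\fe+|p|^2+|q|^2+|u|^2\ \le\ 3\int_{\Omega\times\Sigma}\fe .
\end{equation}

\section{Finite Energy Solutions over the Plane}\label{S3}

In this section we prove Theorem \ref{A}. Thus $\gamma$ is a solution over $\C$, and
$\fe$ is integrable. We start with a fact from calculus.

\begin{lemma}\label{calculus}
If $f:\C\to\C$ is $C^1$ and $|df|$ is integrable, then $\int_\C\bD_1f=0$.
\end{lemma}

\begin{proof}
Put $m(r)=\int_{|z|=r}|df|$. This bounds the oscillation of $f$ on the circle $|z|=r$.
The unit normal $z/r$ has integral zero over that circle, so Stokes' theorem gives
\[
\bigg|\int_{B(0,r)}\bD_1f\bigg|=\bigg|\int_{|z|=r}\big(f(z)-f(r)\big)\frac zr\,|dz|\bigg|
\le2\pi r\,m(r).
\]
Since $\int_0^\infty m(r)\,dr<\infty$, we have $\liminf_{r\to\infty}r\,m(r)=0$.
\end{proof}

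\begin{lemma}\label{vanishing}
The sections $p$, $q$ and $u$ vanish identically.
\end{lemma}

\begin{proof}
Write $\nabla=\nabla_0+a$ with $\nabla_0$ pulled back from $\Sigma$, and define a
smooth function on $\C$ by
\[
W(z)=\int_{\{z\}\times\Sigma}y\,\bD_2x-\ell\,a_{\bar2}.
\]
We have $\nabla_\xi a_{\bar2}=F_{\xi\bar2}+\bD_2a_\xi$, and
$\int_\Sigma\ell\,\bD_2a_\xi=0$ because $\ell$ is holomorphic. Using \eqref{comm} and
integrating by parts on the fiber, we obtain
\[
dW(\xi)=\int_\Sigma p\,\nabla_\xi y+y\,\bD_2\nabla_\xi x+(xy-\ell)F_{\xi\bar2}
=\int_\Sigma p\,\nabla_\xi y-q\,\nabla_\xi x+u\,F_{\xi\bar2}.
\]
The last integrand is at most $|v_{\bar1}||v_\xi|$ in absolute value, so $|dW|$ is
integrable over $\C$. For $\xi=\bar Z_1$ the formula reads
$\bD_1W=\int_\Sigma|p|^2+|q|^2+|u|^2$, by \eqref{E1}. Now apply Lemma \ref{calculus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{vanishing} and \eqref{E1}, $v_{\bar1}=0$ and $F^{0,2}=0$. So $\nabla$
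makes $L$ a holomorphic line bundle on $\C\times\Sigma$, and $x,y$ are holomorphic
sections with $xy=\ell$. In terms of a local coordinate $w$ on $\Sigma$, the section
$\ell$ is a power of $w$ times a unit, and hence so is its factor $x$. Therefore
\[
h=D_1\log|x|^2
\]
extends smoothly across the zeros of $x$. Away from the zeros of $\ell$, we have
$D_jx=x\,D_j\log|x|^2$ and $F_{j\bar k}=-\bD_kD_j\log|x|^2$, because $x$ is
holomorphic. Together with $D_1(xy)=0$ and \eqref{E2}, these give
\[
v_1=(hx,\,-hy,\,-\bD_1h,\,-\bD_2h),\qquad \Delta\log|x|^2=\tau-|x|^2+|y|^2 .
\]
Applying $D_1$ to the second equation yields $\Delta h+|\Phi|^2h=0$. This equation and
the formula for $v_1$ hold everywhere, by continuity. In particular
$\Delta|h|^2\le0$, so
\[
V(z)=\int_{\{z\}\times\Sigma}|h|^2
\]
is a non-negative subharmonic function on $\C$.

We claim that $V$ is integrable. On $\Sigma$ we have
$\|d_\Sigma h\|_{L^2}=\|\bD_2h\|_{L^2}$, which bounds the difference between $h$ and
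its mean by Poincar\'e's inequality. Since $\ell\not\equiv0$, the mean is in turn
bounded once we also control $\int_\Sigma|\ell||h|^2$. As $|\ell|=|xy|\le|\Phi|^2$, we
find that
\[
V\le C\int_\Sigma|\bD_2h|^2+|\ell||h|^2\le C\int_\Sigma|v_1|^2\le2C\int_\Sigma\fe ,
\]
with $C$ independent of $z$. This proves the claim. The mean value inequality
$V(z)\le(\pi r^2)^{-1}\int_\C V$, with $r\to\infty$, now shows that $h=0$.

Thus $v_1=v_{\bar1}=0$. The connection is flat on each plane $\C\times\{w\}$, so
parallel transport along rays from $z=0$ gives a smooth gauge in which $a_t=a_s=0$. In
this gauge, the equations $v_t=v_s=0$ say that $\gamma$ does not depend on $z$. The
last assertion of the theorem follows from Lemma \ref{count}.
\end{proof}

\section{Exponential Decay}\label{S4}

From now on $\TS$ is an $H$-surface. We deduce Theorem \ref{B} from a statement about
discs.

\begin{theorem}\label{local}
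There are constants $\epsilon_0,\zeta,C_0>0$, depending only on $\TS$, with the
following property. Let $R\geq3$ and $\epsilon\le\epsilon_0$. Suppose that $\gamma$ is
a solution over $B(z,R)$ whose energy over every unit disc in $B(z,R)$ is less than
$\epsilon$. Then
\[
\E(\gamma;B(z,2))\le C_0\,\epsilon\,e^{-\zeta R}.
\]
\end{theorem}

The proof uses the smallness of the energy only through the pointwise bounds
\begin{equation}\label{bounds}
\Lambda^{-1}\le|\Phi|\le\Lambda,\qquad|\nabla\Phi|\le\Lambda,\qquad
|p|+|q|+|u|\le\eta .
\end{equation}

\subsection{Pointwise Bounds}

\begin{lemma}\label{pointwise}
There is a constant $\Lambda=\Lambda(\TS)$ such that the following holds. For every
$\eta>0$ there is $\epsilon_0>0$ such that any solution over $B(z,1)$ with energy less
than $\epsilon_0$ satisfies \eqref{bounds} on $\{z\}\times\Sigma$.
\end{lemma}

\begin{proof}
Take $\epsilon_0\le1$. Constants in this proof depend only on $\TS$.

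\emph{Step 1: interior estimates.} This step is standard (compare
\cite[Section 5]{KM}), and we recall the argument. By the Weitzenb\"ock formula,
$f=|\Phi|^2$ satisfies $\Delta f\le Cf-f^2$. Let $\chi$ be a cut-off function supported
in $B(z,1)$ and equal to $1$ on $B(z,\frac34)$. At a positive maximum of $\chi^2f$ we
have $\chi\,df=-2f\,d\chi$, and so
\[
0\le\Delta(\chi^2f)=\chi^2\Delta f+f\Delta(\chi^2)+8f|d\chi|^2\le C'f-\chi^2f^2 .
\]
Hence $\Phi$ is bounded over $B(z,\frac34)$. The curvature $F$ is bounded in $L^2$
there, since the energy controls every component but $F_{2\bar2}$, which is given by
\eqref{E2}. On any small ball, Hodge theory provides a gauge with $\nabla=d+a$,
$d^*a=0$ and $a$ bounded in $L^2$. In this gauge, \eqref{SW} expresses $(d^*+d^+)a$ as
a quadratic polynomial in $\Phi$, and a fixed Dirac operator applied to $\Phi$ as
$-\rho(a)\Phi$. Interior elliptic estimates bound first $a$ and then $\Phi$ in
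$L^6_1$. Since $L^6_m$ is an algebra for $m\geq1$, they go on to bound all higher
derivatives on smaller balls. Thus $|\nabla^m\Phi|\le C_m$ over $B(z,\half)$ for every
$m\geq0$.

\emph{Step 2: the lower bound.} By Step 1, $p$, $q$ and $u$ have bounded first and
second covariant derivatives over $B(z,\half)$. Their $L^2$ norms are at most
$\sqrt{\epsilon_0}$. By interpolation, $|p|+|q|+|u|+|\nabla u|$ is as small as we like
on $\{z\}\times\Sigma$ when $\epsilon_0$ is small. Since $\ell=xy-u$,
\[
|\ell|+|D_2\ell|\le C|\Phi|+|u|+|D_2u| .
\]
The zeros of $\ell$ are simple, so the left side has a positive minimum $2c$ on
$\Sigma$. Choose $\epsilon_0$ so that $|u|+|D_2u|\le c$ and $|p|+|q|+|u|\le\eta$.
Then $|\Phi|\geq c/C$.
\end{proof}

\subsection{The Linearized Equations}
Fix a solution $\gamma$. Let $v=(\dot x,\dot y,b_1,b_2)$ be a section of
$L\oplus(K\otimes L^{-1})\oplus\C\oplus K^{-1}$, the bundle in which $v_\xi$ lives.
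For $j=1,2$, set
\begin{gather*}
X_j=\bD_j\dot x+b_jx,\qquad Y_j=\bD_j\dot y-b_jy,\qquad U=y\dot x+x\dot y,\\
T=\bD_1b_2-\bD_2b_1,\qquad G=D_1b_1+D_2b_2+\bar x\dot x-\bar y\dot y,
\end{gather*}
and define a real linear operator by
\[
\D v=(X_1+\bar Y_2,\ \ Y_1-\bar X_2,\ \ T-\bar U,\ \ G).
\]

\begin{lemma}\label{jacobi}
$\D v_t=\D v_s=0$.
\end{lemma}

\begin{proof}
For $v=v_\xi$, formula \eqref{comm} and the Bianchi identity give
\[
X_j=\nabla_\xi\bD_jx,\qquad Y_j=\nabla_\xi\bD_jy,\qquad U=\nabla_\xi u,\qquad
T=\nabla_\xi F_{\bar1\bar2}.
\]
For real $\xi$, the first three components of $\D v_\xi$ therefore vanish by
differentiating \eqref{E1}.

The last component $G$ is complex linear in $\xi$, so it suffices to consider
$\xi=\bar Z_1$ and $\xi=Z_1$. Note that $\bD_2u=yp+xq$. For
$v_{\bar1}=(-\bar q,\bar p,0,\bar u)$ we get
$G=D_2\bar u-\bar x\bar q-\bar y\bar p=0$. For $v_1$, we use $F_{12}=-u$ and the Bianchi
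identity $D_2F_{1\bar2}=D_1F_{2\bar2}+\bD_2F_{12}$. By \eqref{E2} and \eqref{E1},
\begin{align*}
D_1F_{1\bar1}+D_2F_{1\bar2}&=D_1(|y|^2-|x|^2)-\bD_2u\\
&=(\bar yD_1y+yp)-(\bar xD_1x-xq)-(yp+xq)=\bar yD_1y-\bar xD_1x .
\end{align*}
So $G=0$ in this case too.
\end{proof}

In what follows, $\|\cdot\|$ is the $L^2$ norm on $\Omega\times\Sigma$.

\begin{proposition}\label{gap}
For every $\Lambda$ there are $\eta,C_1>0$ with the following property. If $\gamma$ is
a solution over an open set $\Omega$ and satisfies \eqref{bounds} there, then
\[
\|v\|\le C_1\|\D v\|
\]
for every smooth $v$ with compact support in $\Omega\times\Sigma$.
\end{proposition}

\begin{proof}
Take $\eta\le1$. Constants in this proof depend only on $\Lambda$. We compare both
sides with the quantity $N\geq0$ defined by
\[
N^2=\|U\|^2+\|G\|^2+\sum_j\big(\|X_j\|^2+\|Y_j\|^2\big).
\]

\emph{Step 1: $N^2\le\|\D v\|^2+\eta\|v\|^2$.} Expanding the squares gives
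\[
\|\D v\|^2=N^2+\|T\|^2+2\re I,\qquad I=\int X_1Y_2-X_2Y_1-TU .
\]
By the definitions,
\[
X_1Y_2-X_2Y_1=(\bD_1\dot x\,\bD_2\dot y-\bD_2\dot x\,\bD_1\dot y)
+b_1(x\bD_2\dot y+y\bD_2\dot x)-b_2(x\bD_1\dot y+y\bD_1\dot x).
\]
The first bracket integrates to $\int\bar u\dot x\dot y$, by \eqref{comm} and
\eqref{E1}. In the other two, substitute
$x\bD_j\dot y+y\bD_j\dot x=\bD_jU-\dot y\bD_jx-\dot x\bD_jy$. Since
$\int b_1\bD_2U-b_2\bD_1U=\int TU$, the terms involving $U$ cancel in $I$, and
\eqref{E1} leaves
\[
I=\int\bar u\,\dot x\dot y-b_1(p\dot y+q\dot x)+b_2(\bar p\dot x-\bar q\dot y).
\]
Thus $2|I|\le\eta\|v\|^2$.

\emph{Step 2: $\|v\|\le C(N+\eta\|v\|)$.} As $\Phi$ has no zeros, we may put
\[
h=\frac{\bar x\dot x-\bar y\dot y}{|\Phi|^2},\quad k=\frac{U}{|\Phi|^2},
\qquad\text{so that}\qquad \dot x=hx+k\bar y,\quad\dot y=-hy+k\bar x .
\]
Then $|\dot x|^2+|\dot y|^2=|\Phi|^2(|h|^2+|k|^2)$. Let $c_j=b_j+\bD_jh$. The
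derivatives of $k$ cancel in the combination
\[
\bar xX_j-\bar yY_j=|\Phi|^2c_j+h(\bar x\bD_jx+\bar y\bD_jy)
+k(\bar x\bD_j\bar y-\bar y\bD_j\bar x).
\]
By \eqref{E1} and \eqref{bounds}, the coefficient of $h$ is at most $C\eta$ and the
coefficient of $k$ is bounded. Since $|k|\le C|U|$, it follows that
$\|c_j\|\le C(N+\eta\|v\|)$.

Finally, $G=\sum_jD_jb_j+|\Phi|^2h$. Multiply by $\bar h$ and integrate by parts, using
$D_j\bar h=\bar c_j-\bar b_j$:
\[
\int G\bar h=\int|\Phi|^2|h|^2+\sum_j\int|b_j|^2-\sum_j\int b_j\bar c_j .
\]
Adding $\int U\bar k=\int|\Phi|^2|k|^2$, we arrive at
\[
\|v\|^2=\int\Big(G\bar h+U\bar k+\sum_jb_j\bar c_j\Big)\le C(N+\eta\|v\|)\,\|v\| .
\]

The two steps give $\|v\|\le C\|\D v\|+2C\sqrt\eta\,\|v\|$. It remains to choose $\eta$
with $2C\sqrt\eta\le\half$.
\end{proof}

\subsection{Proof of the Decay Estimates}

\begin{proof}[Proof of Theorem \ref{local}]
Take $\Lambda$ from Lemma \ref{pointwise}, then $\eta$ and $C_1$ from Proposition
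\ref{gap}, and then $\epsilon_0$ from Lemma \ref{pointwise}. The bounds \eqref{bounds}
hold over $B(z,R-1)$. Let $\chi$ be a smooth real function with compact support in this
disc. If $\D v=0$, then
\[
\D(\chi v)=(\dot x\,\bD_1\chi,\ \dot y\,\bD_1\chi,\ b_2\bD_1\chi,\ b_1D_1\chi),
\]
whose pointwise norm is $|d\chi||v|$. Applying Proposition \ref{gap} to $\chi v_t$ and
$\chi v_s$, and using Lemma \ref{jacobi}, we obtain
\[
\int\chi^2\fe\le C_1^2\int|d\chi|^2\fe .
\]
Let $E(r)=\int_{B(z,r)\times\Sigma}\fe$. For $r\le R-2$, choose $\chi$ equal to $1$ on
$B(z,r)$, supported in $B(z,r+1)$, and with $|d\chi|\le2$. Then
$E(r)\le4C_1^2\big(E(r+1)-E(r)\big)$, that is,
\[
E(r)\le\alpha E(r+1),\qquad\alpha=\frac{4C_1^2}{1+4C_1^2}<1 .
\]
The disc $B(z,R-1)$ is covered by at most $CR^2$ unit discs contained in $B(z,R)$.
Iterating $\lfloor R-3\rfloor$ times, we get
\[
E(2)\le\alpha^{R-4}E(R-1)\le CR^2\alpha^{R-4}\epsilon .
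\]
By \eqref{comparable}, the theorem holds for any $\zeta$ with $0<\zeta<-\log\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
With the constants of Theorem \ref{local}, choose
\[
0<\epsilon<\min\{\epsilon_0/2,\ 1/(2C_0),\ e^{-3\zeta}\}.
\]
For $R\le3$ the conclusion is implied by the hypothesis. Suppose that $R\geq3$ and put
$z=n+iR$. Every unit disc in $\HH$ is covered by two of the squares $\Omega_{n',R'}$, so
it carries energy less than $2\epsilon$. Since $\Omega_{n,R}\subset B(z,2)$ and
$B(z,R)\subset\HH$, Theorem \ref{local} gives
$\E(\gamma;\Omega_{n,R})\le2C_0\epsilon e^{-\zeta R}<e^{-\zeta R}$.
\end{proof}

We also recover the variant of Theorem \ref{A} given in \cite[Proposition 8.3]{WI}.

\begin{corollary}
Let $\gamma$ be a solution over $\C$ with $\E(\gamma;B(z,1))<\epsilon_0$ for all
sufficiently large $|z|$. Then $\gamma$ is gauge equivalent to some $\fa_j$.
\end{corollary}

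\begin{proof}
For large $|z|$, Theorem \ref{local} applies to $B(z,|z|/2)$ and gives
$\E(\gamma;B(z,2))\le C_0\epsilon_0e^{-\zeta|z|/2}$. Hence the total energy is finite,
and Theorem \ref{A} applies.
\end{proof}

\appendix
\section{Constant Solutions}\label{app}

We prove Lemma \ref{count} by the usual reduction to an equation of Kazdan-Warner type
\cite{Wit94,BW}. We use the method of sub- and supersolutions in the following form
\cite[Chapter V]{SY}. Let $\mathcal N(f)=\Delta f+\varphi(\cdot,f)$ on a closed
Riemannian manifold, with $\varphi$ smooth. If there are smooth functions $f'\le f''$
with $\mathcal N(f')\le0\le\mathcal N(f'')$, then $\mathcal N(f)=0$ has a smooth
solution.

\begin{proof}[Proof of Lemma \ref{count}]
For a configuration pulled back from $\Sigma$, equations \eqref{E1} and \eqref{E2} say
that $x$ and $y$ are holomorphic, that $xy=\ell$, and that
$F_{2\bar2}=\tau-|x|^2+|y|^2$. The zero set $S$ of $x$ consists of $d$ of the $2g-2$
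zeros of $\ell$. We show that each such set $S$ arises from exactly one gauge
equivalence class.

The set $S$ determines the holomorphic line bundle $\mathcal O(S)$ with its sections $x$
and $y=\ell/x$, up to a unique isomorphism. The gauge equivalence classes of solutions
with this zero set correspond to the Hermitian metrics on $\mathcal O(S)$ whose Chern
connection satisfies the equation for $F_{2\bar2}$. Fix one metric, compute $|x|$, $|y|$
and $\sigma=\tau-F_{2\bar2}$ with it, and write any other metric as $e^f$ times this
one. The equation becomes
\[
\mathcal N(f)=\Delta f+e^f|x|^2-e^{-f}|y|^2-\sigma=0 .
\]
The zeroth order part is strictly increasing in $f$ wherever $x\neq0$, and
non-decreasing everywhere. If $f_1$ and $f_2$ are solutions, pairing
$\mathcal N(f_1)-\mathcal N(f_2)$ with $f_1-f_2$ therefore shows that $f_1=f_2$.

For existence, solve
\[
\Delta f_+=\sigma+1-c_+|x|^2,\qquad\Delta f_-=\sigma-1+c_-|y|^2,
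\]
where the constants $c_\pm$ make the right sides integrate to zero. For a large
constant $M$ we have $f_--M\le f_++M$ and
\begin{align*}
\mathcal N(f_++M)&=1+(e^{f_++M}-c_+)|x|^2-e^{-f_+-M}|y|^2>0,\\
\mathcal N(f_--M)&=-1+(c_--e^{M-f_-})|y|^2+e^{f_--M}|x|^2<0 .
\end{align*}
Hence a solution exists.
\end{proof}

\begin{thebibliography}{Wan20b}

\bibitem[BW96]{BW} J.~Bryan and R.~Wentworth, \emph{The multi-monopole equations for
K\"ahler surfaces}, Turkish J. Math. \textbf{20} (1996), 119--128.

\bibitem[Der64]{Der} G.~H. Derrick, \emph{Comments on nonlinear wave equations as models
for elementary particles}, J. Math. Phys. \textbf{5} (1964), 1252--1254.

\bibitem[FM99]{FM} R.~Friedman and J.~W. Morgan, \emph{Obstruction bundles,
semiregularity, and Seiberg-Witten invariants}, Comm. Anal. Geom. \textbf{7} (1999),
451--495.

\bibitem[JT80]{JT} A.~Jaffe and C.~H. Taubes, \emph{Vortices and Monopoles},
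Birkh\"auser, 1980.

\bibitem[KM07]{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and Three-Manifolds},
Cambridge University Press, 2007.

\bibitem[Man09]{Man} N.~S. Manton, \emph{Scaling identities for solitons beyond
Derrick's theorem}, J. Math. Phys. \textbf{50} (2009), 032901.

\bibitem[SY94]{SY} R.~Schoen and S.-T. Yau, \emph{Lectures on Differential Geometry},
International Press, 1994.

\bibitem[Tau80]{Tau} C.~H. Taubes, \emph{Arbitrary $N$-vortex solutions to the first
order Ginzburg-Landau equations}, Comm. Math. Phys. \textbf{72} (1980), 277--292.

\bibitem[TX18]{TX} G.~Tian and G.~Xu, \emph{Gauged linear sigma model in geometric
phases. I}, arXiv:1809.00424.

\bibitem[Wan18]{W18} D.~Wang, \emph{On finite energy monopoles on $\C\times\Sigma$},
arXiv:1811.03139.

\bibitem[Wan20a]{WI} D.~Wang, \emph{Monopoles and Landau-Ginzburg models I},
arXiv:2004.06227.

\bibitem[Wan20b]{WII} D.~Wang, \emph{Monopoles and Landau-Ginzburg models II: Floer
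homology}, arXiv:2005.04333.

\bibitem[Wid71]{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic
systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem[Wit93]{Wit93} E.~Witten, \emph{Phases of $N=2$ theories in two dimensions},
Nuclear Phys. B \textbf{403} (1993), 159--222.

\bibitem[Wit94]{Wit94} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett.
\textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
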